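# When does scalar gravity break down?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giulini showed that a simple special-relativistic scalar theory of gravity escapes Einstein's objections concerning energy conservation and free fall. Its equation of motion is singular at $\Phi=-c^2$, however, and his analysis leaves open whether self-gravitating matter has a well-defined evolution. We treat this question for collisionless matter. For smooth data of any size, without symmetry, the solution stays smooth and unique until the energy of some particle tends to zero. This criterion is sharp. Particles may cross $\Phi=-c^2$, although they do so at the velocity of light, and axisymmetric data with non-zero angular momenta evolve smoothly for all time. We also construct global smooth solutions whose field vanishes initially and whose Einstein–Fokker metric develops a naked singularity.

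**Contents.** 1 Introduction · 2 Historical background · 3 Scalar gravity with collisionless matter · 4 Bounds on field strength and momenta · 5 Smoothness at the velocity of light · 6 Collapse of a shell · 7 Conclusion

## 1 Introduction

The simplest way to fit gravity into Special Relativity is to couple a massless scalar field $\Phi$ to the trace of the energy-momentum tensor. Giulini [1] worked out such a theory, henceforth the 'model theory'. He showed that it conserves energy and that the eigentime of free fall does not depend on the horizontal velocity. He concluded that it is internally consistent, although observation refutes it.

Consistency of a field theory can mean two things:

1. Its solutions, if there are any, respect the accepted physical principles.
2. The coupled equations for field and matter do have solutions, these are fixed by their initial data, and one knows how they can end.

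The arguments in [1] concern the first meaning. The second is in doubt, because the equation of motion derived there is singular at the *critical value* $\Phi=-c^2$. Three questions arise:

- a. Can the evolution fail before the critical value is reached?
- b. Must it fail when the critical value is reached?
- c. Can matter drive an initially vanishing field to that value?

For collisionless matter we prove that the answers are no, no and yes. Theorem 1 identifies the only way in which a smooth solution can end. Theorem 2 deduces global existence for several classes of large data, and Theorem 3 treats collapse.

## 2 Historical background

For point particles the model theory coincides with Nordström's second theory [2]. Einstein and Fokker [3] rewrote the latter in terms of the metric $(1+\Phi/c^2)^2\eta$, which degenerates at the critical value. Deruelle and Sasaki [4] observed that a test particle in a given static field nevertheless crosses this value, momentarily moving at the velocity of light. They suggested that the flat description extends spacetime through the singularity. Kinetic equations with effective masses of either sign were formulated by Ignat'ev [5].

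The closest rigorous work concerns a different theory, in which the particle mass is proportional to $\exp(\Phi/c^2)$ and never vanishes. Calogero and Rein [6] showed that its classical solutions persist while momenta are bounded. Calogero [7] then proved global existence for large data. For the Vlasov–Maxwell system the corresponding criterion is due to Glassey and Strauss [8], and large-data global existence is the subject of the recent preprint [9].

These results all use the fact that bounded momenta keep particles uniformly slower than light. In the model theory this is false, and the kernels in the Glassey–Strauss representation become singular at finite momentum. Propositions 2 and 5 below are the main new estimates that overcome this.

Several of our tools are borrowed. The integration by parts along source trajectories comes from [8]. The use of the light-cone flux, together with Pallard's change of variables [10], follows [7]. Integration along the receiving particle's trajectory was used by Klainerman and Staffilani [11]. A decomposition in distance and two angles, and an argument by doubling times, appear in [9]. Unequal logarithmic weights for position and momentum were used in [12], and ingoing shells of collisionless matter were used to form black holes in [13].

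## 3 Scalar gravity with collisionless matter

### 3.1 The equations

We set $c=4\pi G=1$ and give each particle the action $-\int m(\Phi)\,d\tau$. The model theory has $m(\Phi)=1+\Phi$. We allow any smooth real function $m$ such that

$$m',\quad m'',\quad m\,m''\quad\text{are bounded.}\tag{1}$$

Put $\Psi=m(\Phi)$ and $\mu=m'(\Phi)$. In terms of the canonical momentum $p$, define

$$H=\sqrt{\Psi^2+|p|^2},\qquad v=\frac pH,\qquad w=\frac\Psi H,\qquad e=\mu w .\tag{2}$$

Here $H$ is the particle's Hamiltonian, $v$ its velocity, and $|v|^2+w^2=1$. Hamilton's equations give $\dot x=v$, $\dot p=-e\nabla\Phi$ and $\dot H=e\,\partial_t\Phi$. The phase-space density $f(t,x,p)$ and the field obey

$$\mathcal Lf:=\partial_tf+v\cdot\nabla_xf-e\nabla\Phi\cdot\nabla_pf=0,\qquad (\partial_t^2-\Delta)\Phi=-\sigma,\qquad \sigma=\int ef\,dp .\tag{3}$$

For $m=1+\Phi$ and $\Psi>0$ these are the equations of [1], with $\sigma$ the trace of the energy-momentum tensor.

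The Hamiltonian is analytic in $(\Psi,p)$ wherever $H>0$. Thus (3) also makes sense at and beyond the critical value, and this is the continuation we adopt. For example, a particle launched horizontally from $z=0$ in the field $\Phi=gz$ has $1+gz(t)=\cos(gt/H)$. This is the free-fall solution of [1], now valid for all $t$.

The flow preserves phase-space volume and $\|f\|_\infty$. Energy is conserved locally:

$$\partial_t\Big(\int Hf\,dp+\tfrac12(\partial_t\Phi)^2+\tfrac12|\nabla\Phi|^2\Big)+\nabla\cdot\Big(\int pf\,dp-\partial_t\Phi\,\nabla\Phi\Big)=0 .\tag{4}$$

### 3.2 The initial-value problem

By *data* we mean smooth initial values $\Phi_0,\Phi_1$ for $\Phi,\partial_t\Phi$, together with $0\le f_0\in C_c^\infty(\mathbb R^6)$ such that $H>0$ on $\operatorname{supp}f_0$. A solution is *regular* if it is smooth and if, on each compact time interval, $f$ has compact support on which $H>0$. No sign condition is imposed on $\Psi$. We write $\partial$ for any spacetime derivative.

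**Theorem 1.** *Assume (1). All data have a unique maximal regular solution of (3), defined on some interval $[0,T)$. If $T<\infty$, then $p$, $\Phi$ and $\partial\Phi$ stay bounded on $\operatorname{supp}f$, and there is a trajectory in $\operatorname{supp}f$ along which $H\to0$ as $t\to T$.*

**Theorem 2.** *One has $T=\infty$ in each of the following cases:*

- *(a) The data are axisymmetric and $x_1p_2-x_2p_1\neq0$ on $\operatorname{supp}f_0$.*
- *(b) The data are spherically symmetric and $x\times p\ne0$ on $\operatorname{supp}f_0$.*
- *(c) The data are arbitrary and $m$ has no zero. Here $m=\exp\Phi$ is also allowed.*

Cases (a) and (b) apply to the model theory. Case (c) contains Calogero's theorem for smooth data and extends it to non-monotone couplings.

The local theory is standard, and we only recall it. On a bounded time interval, changing the field data far away adds a free wave that never meets the matter. We may therefore take $\Phi_0,\Phi_1$ compactly supported. After $H$ is smoothed near $H=0$, away from the support, (3) is a transport equation coupled to a wave equation with smooth nonlinearities. For

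$$N_k=\|f\|_{H^k}+\|\Phi\|_{H^{k+1}}+\|\partial_t\Phi\|_{H^k},\qquad k\ge5,$$

the energy and Moser inequalities give $\dot N_k\le C_kN_k$. Here $C_k$ is controlled by the size of the support and by $\|f\|_{C^1}+\|\Phi\|_{C^2}$. Iteration yields local existence. The $L^2$ estimate for differences, which localises to cones since $|v|\le1$, yields uniqueness and finite propagation speed.

A regular solution thus extends beyond a finite $T$ if $H$ is bounded above and away from zero on $\operatorname{supp}f$, and $\|f\|_{C^1}+\|\Phi\|_{C^2}$ is bounded.

## 4 Bounds on field strength and momenta

In Sections 4 and 5 we suppose $T<\infty$. Constants in $\lesssim$ may depend on $m$, $T$ and the solution on $[0,T/2]$. In this section they do not depend on a lower bound for $H$ at later times. The number $Q\ge16$ denotes an upper bound for $H$ on $\operatorname{supp}f$ up to the time considered.

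### 4.1 Light-cone estimates

Let $C$ be the backward light cone of $(t,x)$, cut off at time zero. Its points are $(s,z)=(t-r,x+y)$, where $r=|y|$. We write

$$\omega=\frac yr,\qquad L=\partial_s-\omega\cdot\nabla,\qquad D=1+\omega\cdot v,\qquad p_+=HD,\qquad \mathcal Rg=\frac1{4\pi}\int_C g\,\frac{dy}r .$$

The subscript $\perp$ denotes components orthogonal to $\omega$. Fix a smooth cutoff $\chi(s)$ equal to $0$ for $s\le T/4$ and to $1$ for $s\ge T/2$. Then

$$\Phi=\Phi^\flat-\mathcal R(\chi\sigma),\tag{5}$$

where $\Phi^\flat$ is smooth and compactly supported on $[0,T]\times\mathbb R^3$.

By (4), the total energy and its flux through $C$ are bounded. With $j=\int p_+f\,dp$, this gives

$$\int_C\Big(j+(L\Phi)^2+|\nabla_\perp\Phi|^2+\frac{\Psi^2}{r^2}\Big)dy\lesssim1 .\tag{6}$$

The last term is bounded by Hardy's inequality along the generators of $C$, since $L=-d/dr$ there and $|\Psi|\lesssim1+|\Phi|$.

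Next, note that

$$2D=|v+\omega|^2+w^2 .\tag{7}$$

For fixed $v$, the set of $\omega$ with $D\le a$ has measure $\lesssim a$. The same holds for the directions of $p$ at fixed $\omega$ and $|p|$. Setting $\ell=\log Q+\log_+(1/|\Psi|)$, we obtain for $H\le Q$

$$\int\frac{d\omega}D\lesssim\ell,\qquad \int_{H\le Q}\frac{dp}{H\sqrt D}\lesssim Q^2,\qquad \int_{H\le Q}\frac{dp}{HD}\lesssim Q^2\ell .\tag{8}$$

Let $A(s,z,p)$ be smooth, supported in $\operatorname{supp}f$, and zero near $s=0$. For $k\ge0$,

$$\int_C\!\int\partial_s^{k+1}(DA)\,dp\,dy=\int_C\!\int\partial_s^k\mathcal LA\,dp\,dy .\tag{9}$$

To see this, write $\mathcal L$ in divergence form and use $\int_C\nabla_z\cdot W\,dy=\int_C\omega\cdot\partial_sW\,dy$. A factor of order $1/r$ in $A$ produces no boundary term at the vertex.

Finally, let the vertex move along a trajectory $X(t)$ and put $D_X=1+\omega\cdot\dot X(t)$. At fixed $z$, the time $s=t-|z-X(t)|$ has derivative $D_X\ge0$. Hence, for $g\ge0$,

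$$\int_0^T\!\int_C g\,D_X\,dy\,dt\le\int_0^T\!\int g\,dz\,ds .\tag{10}$$

Since $\sigma$ has no fixed sign, even the size of $\Psi$ requires an argument.

**Proposition 1.** *Along any trajectory and on any time interval $I$,*

$$\int_I\Psi^2\,dt\lesssim|I|\log\log Q+(\log Q)^{-3}.$$

*Proof.* For $B\ge2$ let $V_B=\int_{H\le B}f\,dp/H$. We have

$$\frac{dp}H=\frac{d^2p_\perp\,dp_+}{p_+},\qquad \frac{|p_\perp|^2}{2H}\le p_+\le2H .$$

So the region $|p_\perp|^2\le a$ contributes $\lesssim1+a\log B$ to $V_B$, and the rest contributes at most $2j/a$. Optimising in $a$ and using (6),

$$V_B\lesssim1+\sqrt{j\log B},\qquad \|V_B\|_{L^2(C)}\lesssim\sqrt{\log B}.$$

By (5), $|\Psi|\lesssim1+\mathcal R(|\Psi|V_Q)$. Cauchy–Schwarz and (6) then give $|\Psi|\lesssim M:=\sqrt{\log Q}$ everywhere.

Now take $B=(\log Q)^4$ and split $\mathcal R(|\Psi|V_Q)$ at $(t,X(t))$ into three parts.

- The part containing $V_B$ is $\lesssim\sqrt{\log B}$.
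- On the set $rD_X\le1/B$, either $r$ or $D_X$ is at most $B^{-1/2}$. The $L^2$ norm of $1/r$ on this set is thus $\lesssim B^{-1/4}$. There $V_Q-V_B$ contributes $\lesssim M^2B^{-1/4}=1$.
- Elsewhere $1/r\le BD_X$, and $V_Q-V_B\le B^{-2}\int Hf\,dp$. By (10) this contribution, say $h(t)$, satisfies $\int h\,dt\lesssim M/B$.

Hence $|\Psi|\lesssim\min(M,\sqrt{\log B}+h)$, and so $\Psi^2\lesssim\log B+Mh$. Integration over $I$ gives the claim. ∎

### 4.2 The flux near the critical value

The factor $\ell$ in (8) diverges at $\Psi=0$. The next proposition shows that little flux passes there. Since $L\Psi=0$ almost everywhere on $C\cap\{\Psi=0\}$, we set $\ell\,L\Psi=0$ on that set.

We use the averaging lemma of DiPerna and Lions [14] in the following form. Suppose $F,F_0,F_1\in L^2(\mathbb R^4\times\mathbb R^3)$ are supported in $|v|\le1$ and satisfy $(\partial_s+v\cdot\nabla_z)F=F_0+\nabla_v\cdot F_1$. Then

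$$\Big\|\int F\,dv\Big\|_{H^{1/4}(\mathbb R^4)}\lesssim\|F\|_2+\|F_0\|_2+\|F_1\|_2 .$$

**Proposition 2.** *On every cone, $\|\ell\,L\Psi\|_{L^2(C)}\lesssim\log Q$.*

*Proof.* Below, $k$ denotes absolute exponents that may increase from line to line. We first show that for each $0<a\le1$ there is a decomposition on $[0,t]$ with

$$\Phi=U+u,\qquad \|U\|_{C^2}\lesssim(Q/a)^k,\qquad \|Lu\|_{L^2(C)}\lesssim a .\tag{11}$$

Put $b=a/Q^3$ and $\theta=\chi(s)\,\theta_1(\Psi/b)\,\theta_2((t-s)/b)$. The smooth cutoff $\theta_1$ vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. The smooth cutoff $\theta_2$ vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. The source has bounded support and $|\sigma|\lesssim\min(Q^3,|\Psi|Q^2)$. Therefore

$$\|(\chi-\theta)\sigma\|_{L^1([0,t];L^2)}\lesssim a .$$

Where $\theta\neq0$ we may use $v$ in place of $p$, with $dp=H^5\Psi^{-2}dv$. Then $\theta\sigma=\int F\,dv$ for $F=\theta efH^5\Psi^{-2}$, and

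$$(\partial_s+v\cdot\nabla_z)F=\mathcal L(\theta e)\,fH^5\Psi^{-2}-\nabla_v\cdot(\dot vF).$$

On the support, $b\le|\Psi|\le H\le Q$ and $|\dot v|+|\dot w|\lesssim|\partial\Phi|/H$. Since $\partial\Phi$ is bounded in $L^2$, the averaging lemma gives $\|\theta\sigma\|_{H^{1/4}}\lesssim(Q/a)^k$.

Mollify $\theta\sigma$ in spacetime at the scale $\frac T8(a/Q)^{4k+4}$. The result $\sigma_*$ vanishes near $s=0$ and differs from $\theta\sigma$ by $\lesssim a$ in $L^2$. Its $C^2$ norm is bounded by a power of $Q/a$. Now $U=\Phi^\flat-\mathcal R\sigma_*$ and $u=-\mathcal R(\chi\sigma-\sigma_*)$ satisfy (11), the latter by the energy inequality.

For $0<\delta\le1$, let $\Gamma$ be the truncation of $\Psi$ to $[-\delta,\delta]$. Then

$$Z(\delta):=\int_{C\cap\{|\Psi|<\delta\}}(L\Psi)^2dy=\int_C L\Gamma\;\mu\,(Lu+LU)\,dy .$$

The term with $u$ is $\lesssim a\sqrt{Z(\delta)}$. In the term with $U$ we integrate by parts along each generator. Using $|\Gamma|\le\delta$, $|L\mu|\lesssim|L\Phi|$ and (6), we bound it by a multiple of $\delta(Q/a)^k$.

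Thus $Z(\delta)\lesssim a^2+\delta(Q/a)^k$. The choice $a=\delta^{1/(k+2)}$, together with (6), gives

$$Z(\delta)\lesssim\min\big(1,\;Q^k\delta^{2/(k+2)}\big).$$

Consequently

$$\int_C(L\Psi)^2\log_+^2\frac1{|\Psi|}\,dy=\int_0^\infty2\lambda\,Z(\exp(-\lambda))\,d\lambda\lesssim\log^2Q .$$

The remaining part of $\ell$ is covered by (6). ∎

### 4.3 The field strength

**Proposition 3.** *Let $g$ be smooth, supported in $\operatorname{supp}f$, and zero near $s=0$. Put $q=e/D$ and $\omega_0=1$. Then*

$$\Big|\partial_\nu\mathcal R\!\int eg\,dp-\mathcal R\!\int\omega_\nu\,q\,\mathcal Lg\,dp\Big|\lesssim\|g\|_\infty\,Q^2\big(\log Q+\mathcal R|\partial_s\Phi|\big).$$

*In particular,*

$$|\partial\Phi|\lesssim Q^2\big(\log Q+\mathcal R|\partial_s\Phi|\big).\tag{12}$$

*Proof.* We have $|\Psi|\ell\lesssim(1+|\Psi|)\log Q$. So (6) and (8) give

$$\int_C\!\int_{H\le Q}\frac{|q|}{r^2}\,dp\,dy\lesssim Q^2\log Q .\tag{13}$$

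Differentiating the retarded integral yields $\mathcal R\int\omega_\nu\partial_s(eg)\,dp$, plus a term covered by (13). Write

$$e=Dq_\varepsilon+\frac{\varepsilon e}{p_++\varepsilon},\qquad q_\varepsilon=\frac{\mu\Psi}{p_++\varepsilon}.$$

The second summand contributes nothing as $\varepsilon\to0$. This follows by dominated convergence, since $\partial_sp_+=e\,\partial_s\Phi$ and $e^2\lesssim D$.

To the first summand we apply (9) with $A=\omega_\nu q_\varepsilon g/r$. When $\mathcal L$ falls on $g$, we obtain the subtracted term. When it falls on the explicit dependence on $y$, the result is covered by (13), because $v\cdot\nabla_yp_+=H|v_\perp|^2/r\le2p_+/r$.

There remains the derivative $\dot q_\varepsilon$ along the flow at fixed $\omega$. We have

$$\dot p_+=w\,L\Psi,\qquad \mathcal L(\mu\Psi)=(\mu^2+\Psi m'')\big(D\,\partial_s\Phi-(\omega\cdot v)L\Phi+v_\perp\cdot\nabla_\perp\Phi\big).$$

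By (1) and (7),

$$|\dot q_\varepsilon|\lesssim\frac1H\Big(|\partial_s\Phi|+\frac{|\nabla_\perp\Phi|}{\sqrt D}+\frac{|L\Psi|+\min(1,|\Psi|)\,|L\Phi|}{D}\Big).$$

By (8), the integral of this over $H\le Q$ is

$$\lesssim Q^2\big(|\partial_s\Phi|+|\nabla_\perp\Phi|+\ell\,|L\Psi|+|L\Phi|\log Q\big).$$

Since $1/r\in L^2(C)$, the first claim follows from (6) and Proposition 2. Taking $g=\chi f$ and using (13) once more gives (12). ∎

### 4.4 The momenta

**Proposition 4.** *On $[0,T)$, $H$ is bounded on $\operatorname{supp}f$, and $\Phi$ and $\partial\Phi$ are bounded.*

*Proof.* Along a trajectory, $|dH^2/dt|\lesssim|\Psi\,\partial_t\Phi|$. For an interval $I$, put $W=\log Q\int_I(1+\Psi^2)\,dt$. Cauchy–Schwarz, (10) and (8) give

$$\int_I|\Psi|\,\mathcal R|\partial_s\Phi|\,dt\lesssim\Big(\int_I\!\int_C|\partial_s\Phi|^2D_X\,dy\,dt\Big)^{1/2}\Big(\int_I\Psi^2\!\int_C\frac{dy}{r^2D_X}\,dt\Big)^{1/2}\lesssim\sqrt W .$$

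By (12), $H^2$ therefore changes on $I$ by $\lesssim Q^2(W+\sqrt W)$.

Suppose $H$ is unbounded. For large $n$, let $t_n$ be the first time at which its maximum on the support equals $2^n$. Take $I=[t_{n-1},t_n]$, $Q=2^n$, and a trajectory attaining this maximum. Along it $H^2$ grows by at least $3Q^2/4$, so $W\gtrsim1$.

Proposition 1 gives $W\lesssim|I|\,n\log n+n^{-2}$. Hence $t_n-t_{n-1}\gtrsim1/(n\log n)$ for large $n$. These lower bounds have a divergent sum, which contradicts $T<\infty$.

With $Q$ now fixed, (12) implies $\|\partial\Phi(t)\|_\infty\lesssim1+\int_0^t\|\partial\Phi(s)\|_\infty ds$. Gronwall's lemma completes the proof. ∎

## 5 Smoothness at the velocity of light

We now assume in addition that $H$ is bounded away from zero on $\operatorname{supp}f$ for $t<T$. Constants may depend on this bound and on those of Proposition 4. The denominator $D$ can still vanish. Put

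$$K(t)=3+\sup_{s\le t}\|\nabla_{x,p}f(s)\|_\infty .$$

### 5.1 Tidal forces

Neighbouring trajectories are separated by the tidal matrix $e\nabla^2\Phi$. Its time integral obeys a much better bound than its modulus.

**Proposition 5.** *Fix $t_*<T$ and write $K=K(t_*)$, $\Lambda=\log K$. Then $|\partial^2\Phi|\lesssim K$ on $[0,t_*]$. Along every trajectory in $\operatorname{supp}f$, and for every interval $I\subset[0,t_*]$,*

$$\Big|\int_Ie\,\nabla^2\Phi\,dt\Big|\lesssim\Lambda+\Lambda^2|I| .\tag{14}$$

*Proof. Step 1: the pointwise bound.* By (5),

$$\partial\Phi=\partial\Phi^\flat-\mathcal R\!\int f\,\partial(\chi e)\,dp-\mathcal R\!\int eg\,dp,\qquad g=\chi\,\partial f .$$

Derivatives of the first integral are $\lesssim K+\int_0^t\|\partial^2\Phi\|_\infty ds$. To the second we apply Proposition 3, with

$$\mathcal Lg=O(K)+\chi e\,\nabla\partial\Phi\cdot\nabla_pf .$$

The $O(K)$ part is covered by (13). In the other part we integrate by parts in $p$. By (7) we have $|\nabla_p(qe)|\lesssim D^{-1/2}$, which is integrable by (8). Thus $\|\partial^2\Phi(t)\|_\infty\lesssim K+\int_0^t\|\partial^2\Phi\|_\infty ds$, and Gronwall's lemma applies.

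*Step 2: two ways to integrate by parts.* Index 1 will refer to the source particle at $(s,z,p)$. Index 2 will refer to the given trajectory $X$ at time $t$. Thus $y=z-X(t)$ and $D_i=1+\omega\cdot v_i$. It suffices to prove, for $\zeta\in C_c^\infty(0,t_*)$, that

$$\Big|\int\zeta\,e_2\,\nabla^2\mathcal R(\chi\sigma)\,dt\Big|\lesssim\Lambda\|\zeta'\|_1+\Lambda^2\|\zeta\|_1 ,\tag{15}$$

and then to let $\zeta$ approach the indicator function of $I$.

With $\tilde\sigma=\chi\sigma$ and $\Omega=3\,\omega\otimes\omega-\mathbf 1$, direct differentiation gives

$$4\pi\nabla^2\mathcal R\tilde\sigma=\int_C\Big(\frac{\omega\otimes\omega}r\,\partial_s^2\tilde\sigma+\frac\Omega{r^2}\,\partial_s\tilde\sigma\Big)dy+\mathrm{p.v.}\!\int_C\frac\Omega{r^3}\,\tilde\sigma\,dy-\frac{4\pi}3\tilde\sigma\,\mathbf 1 .$$

The function $\tilde\sigma$ is bounded with Lipschitz constant $\lesssim K$, and $\Omega$ has zero mean on spheres. Splitting at $r=1/K$ shows that the last two terms are $\lesssim\Lambda$.

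For functions $A(t,s,z,p)$ define

$$\langle A\rangle_k=\int dt\int_C dy\int dp\;\partial_s^k(fA).$$

We must estimate $\langle a\rangle_2+\langle a'\rangle_1$, where

$$a=\zeta\chi\,e_1e_2\,\frac{\omega\otimes\omega}r,\qquad a'=\zeta\chi\,e_1e_2\,\frac\Omega{r^2}.$$

Put $Y_1=\mathcal L$, acting on $(s,z,p)$, and $Y_2=-\partial_t$. Both annihilate $f(s,z,p)$, and

$$\langle D_iA\rangle_{k+1}=\langle Y_iA\rangle_k,\qquad i=1,2 .\tag{16}$$

For $i=1$ this is (9). For $i=2$ it holds because the total $t$-derivative on the moving cone, at fixed $(z,p)$, is $\partial_t+D_2\partial_s$.

Write $Y_i=E_i+v_i\cdot\nabla_y$. The operator $E_i$ acts at fixed $y$, through $n_i=(v_i,w_i)$, through $\mu_i$, and through $\chi$ or $\zeta$ respectively. The rates $\dot n_i$ and $\dot\mu_i$ are bounded. Applying the same $E_i$ twice would produce $\partial^2\Phi$, so we shall apply each at most once.

*Step 3: dyadic pieces.* Insert smooth dyadic partitions of unity

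$$D_1\sim d_1^2,\qquad D_2\sim d_2^2,\qquad r\sim\rho,\qquad\text{with } d_1,d_2,\rho\lesssim1 .$$

The pieces sum to the original integrals. Indeed, only the cutoff in $D_1$ depends on $s$. For the given smooth solution, the remainder $D_1\lesssim d_1^2$ has an integrand $O(1/d_1)$ on a set of momenta of measure $O(d_1^2)$.

We keep the names $a,a'$ for one piece. Choose $\{i,j\}=\{1,2\}$ so that $d_i\le d_j$. The following rules hold, by (7):

- At fixed $t$, the piece has measure $\lesssim d_1^2d_2^2\rho^3$ in $(y,p)$.
- We have $|a|\lesssim d_1d_2/\rho$ and $|a'|\lesssim d_1d_2/\rho^2$.
- Each derivative in $n_1$, $n_2$ or $y$ multiplies these bounds by at most a constant times $1/d_1$, $1/d_2$ or $1/(d_i\rho)$ respectively. This remains true after division by powers of $D_1$ and $D_2$.

We first ignore the terms in which $\zeta$ is differentiated. Using (16) with the larger denominator,

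$$\langle a\rangle_2+\langle a'\rangle_1=\langle b\rangle_1+\langle b'\rangle_1,\qquad b=E_j\frac a{D_j},\qquad b'=v_j\cdot\nabla_y\frac a{D_j}+a' .$$

The rules give

$$|b|\lesssim\frac{d_i}{d_j^2\rho},\qquad |b'|\lesssim\frac1{d_j\rho^2}.\tag{17}$$

Now apply (16) again, with index $i$ for $b$ and with index $j$ for $b'$. The operator $Y_i$ does not act on $\dot n_j$ or $\dot\mu_j$, which belong to the other particle. The resulting integrands satisfy

$$\Big|Y_i\frac b{D_i}\Big|\lesssim\frac1{d_i^2d_j^2\rho^2},\qquad \Big|Y_j\frac{b'}{D_j}\Big|\lesssim\frac1{d_id_j^3\rho^3}.$$

Multiplied by the measure, these give $\rho$ and $d_i/d_j$.

The function $\zeta$ is differentiated at most once. In the first integrand this saves a factor $d_2$ or better. In the second it occurs only for $j=2$, and saves a factor $d_1\rho$. Altogether the piece is

$$\lesssim\Big(\rho+\frac{d_i}{d_j}\Big)\|\zeta\|_1+\rho\,d_2\,\|\zeta'\|_1 .\tag{18}$$

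Alternatively, we can stop at (17) and carry out the remaining derivative $\partial_s$. It falls on $f$, $\chi$, $n_1$, $\mu_1$, or on their first rates of change. By Step 1 it costs at most a multiple of $K/d_1$. Since $\|\zeta\|_1\lesssim\|\zeta'\|_1$, the piece is also

$$\lesssim K\,d_1d_2\rho\,\|\zeta'\|_1 .\tag{19}$$

*Step 4: summation.* If $d_1d_2\rho\le K^{-2}$, we use (19). Then $Kd_1d_2\rho\le(d_1d_2\rho)^{1/2}$, which has a bounded dyadic sum.

For the other pieces, each of $d_1,d_2,\rho$ takes $O(\Lambda)$ values, and we use (18). The sums of $\rho$ and of $d_i/d_j$ are $O(\Lambda^2)$. The sum of $\rho d_2$ is $O(\Lambda)$. This proves (15). ∎

### 5.2 Continuation of solutions

*Proof of Theorem 1.* Keep the assumption that $H$ is bounded away from zero. Variations $(\xi,\pi)$ of position and momentum along a trajectory satisfy

$$\dot\xi=O(|\xi|+|\pi|),\qquad \dot\pi=-e\nabla^2\Phi\,\xi+O(|\xi|+|\pi|).$$

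Consider a subinterval of $[0,t_*]$ of length at most $1/\Lambda$. Let $B(t)$ be the integral of $e\nabla^2\Phi$ from its left endpoint. By (14), $|B|\lesssim\Lambda$. For $\tilde\pi=\pi+B\xi$ the tidal term cancels, leaving

$$|\dot\xi|\lesssim\Lambda|\xi|+|\tilde\pi|,\qquad |\dot{\tilde\pi}|\lesssim\Lambda\big(\Lambda|\xi|+|\tilde\pi|\big).$$

Hence $\Lambda|\xi|+|\tilde\pi|$ changes by at most a fixed factor on the subinterval, in either direction of time. So does the equivalent norm $\Lambda|\xi|+|\pi|$.

An interval of length $\tau$ splits into at most $1+\tau\Lambda$ such subintervals. The derivative of the flow across it is therefore $\lesssim\Lambda K^{C_0\tau}$, with $C_0$ independent of $\tau$ and $t_*$. Choose $\tau<T$ with $C_0\tau\le\frac12$. Since $f$ is constant along trajectories,

$$K(t_*)\lesssim K(T-\tau)\,K(t_*)^{1/2}\log K(t_*),\qquad T-\tau\le t_*<T .$$

So $K$ is bounded, and by Proposition 5 so is $\partial^2\Phi$. By Section 3.2 the solution extends beyond $T$, a contradiction.

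Thus $T<\infty$ forces $\inf H=0$ on $\operatorname{supp}f$. By Proposition 4, $\dot H$ is uniformly bounded. As $t\to T$, the energy of a trajectory therefore converges uniformly to a continuous function of its initial point in the compact set $\operatorname{supp}f_0$. This function must have a zero. ∎

*Proof of Theorem 2.* In cases (a) and (b), uniqueness preserves the symmetry. The relevant angular momentum is then conserved along trajectories, and its modulus is at least some $J_0>0$ on the support. If initially $|x|\le R_0$, then $H\ge|p|\ge J_0/(R_0+t)$, and Theorem 1 applies.

In case (c), $\Phi$ is bounded on the support over finite times. So $H\ge|m(\Phi)|$ stays away from zero.

For $m=\exp\Phi$, fix a finite time. Let $a$ bound the free wave with data $\Phi_0,\Phi_1$ on the region the matter can reach by then. Modify $m$ above $a$ so that it remains smooth and non-decreasing and is eventually constant. Then (1) holds and $\sigma\ge0$. Hence $\Phi$ lies below the free wave, and the matter never sees the modification. ∎

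### 5.3 Discussion

**Remark 1.** In the model theory the alternative in Theorem 1 does occur, and smoothness is really lost at $H=0$. Take $\Phi_0=\Phi_1=0$ and $f_0=F(|p|)$ for $|x|\le R$, with $F=1$ near $p=0$. In the cone $|x|+t<R$ the solution is homogeneous, with $f=F$ and

$$\ddot\Psi=-\Psi\int\frac{F\,dp}{\sqrt{\Psi^2+|p|^2}} .$$

By concavity, $\Psi$ reaches zero with non-zero slope at a time $t_0$ independent of $R$. For $R>t_0$ it follows that $T\le t_0$. The right-hand side equals $-2\pi\Psi^3\log|\Psi|$ plus a smooth function of $\Psi$. So the fifth derivative of $\Psi$ diverges at $t_0$.

**Remark 2.** Theorem 2 puts no restriction on the size or sign of the field data. Cases (a) and (b) thus include solutions in which $\Psi$ changes sign inside the matter. The conservation law (4) holds across the critical value without any correction.

## 6 Collapse of a shell

### 6.1 Reaching the critical value

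We return to $m=1+\Phi$ and display $G=1/4\pi$ where it helps. In this section $r=|x|$.

**Theorem 3.** *Let $E>0$ and $R_*>0$. There are spherically symmetric data with $\Phi_0=\Phi_1=0$, total energy $E$, and no matter in $r\le R_*$, with the following properties.*

- *(a) The solution is regular for all $t\ge0$, and $\Psi<0$ at some event.*
- *(b) The metric $\Psi^2\eta$ has a naked singularity. That is, some light ray in $\{\Psi>0\}$ escapes to infinity, while towards the past it ends after finite affine length with unbounded curvature.*

*Proof.* The scaling $(f,\Phi)\mapsto\big(\lambda^{-2}f(t/\lambda,x/\lambda,p),\,\Phi(t/\lambda,x/\lambda)\big)$ preserves (3) and multiplies lengths and energy by $\lambda$. It therefore suffices to treat $GE$ close to $1$ and an arbitrary initial radius $R\ge5$.

Let $p_r$ be the radial momentum and $J=|x\times p|$. For a large parameter $\gamma$, choose a spherically symmetric $f_0$ supported in

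$$R\le r\le R+\gamma^{-3},\qquad |p_r+\gamma|\le1,\qquad 0<J\le\gamma^{-1},$$

and normalised by $G\iint f_0=1/\gamma$. Then $GE=1+O(1/\gamma)$, and the solution is global by Theorem 2. Constants below depend only on $R$.

*(a)* Put $p_\pm=H\pm p_r$ and $h=(\partial_t+\partial_r)(r\Phi)$. Along trajectories,

$$p_+p_-=\Psi^2+\frac{J^2}{r^2},\qquad \frac{d(t+r)}{dt}=\frac{p_+}H>0,\qquad \dot p_-=w\,\frac{h-\Phi}r-\frac{J^2}{Hr^3}.\tag{20}$$

The field equation reads $(\partial_t-\partial_r)h=-r\sigma$. Integrating along an ingoing ray,

$$h(t,r)=-G\int_{r'>r}\frac{\Psi}{p_+\,r'}\,dN,\qquad \Phi(t,0)=h(t,0).\tag{21}$$

Here $dN=Df\,dp\,dy$ counts the particles crossing the backward cone of $(t+r,0)$, and $r'$ is the radius at which they cross.

Set $a_*=R+(R-1)/(2\gamma^2)$. Suppose that, for some $a\le a_*$, all matter in the region $t+r\le a$ satisfies

$$r\ge\tfrac12,\qquad \tfrac12\le\Psi\le2,\qquad \gamma\le p_-\le3\gamma .\tag{22}$$

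This holds for $a=R$. It implies that $p_+$ and $w$ are of order $1/\gamma$, so (21) gives $h=O(1)$ in the region.

The function $r\Phi$ vanishes for $t+r\le R$, at $t=0$, and at $r=0$. Integrating $h$ along outgoing rays therefore gives $r\Phi=O(\gamma^{-2})$. On the matter, (20) now yields

$$\Psi=1+O(\gamma^{-2}),\qquad p_-=2\gamma+O(1),\qquad t+r=R+\frac{t+O(1/\gamma)}{2\gamma^2}.$$

In particular $t\le R-1+O(1/\gamma)$, and so $r\ge1-O(1/\gamma)$. For large $\gamma$ these bounds strictly improve (22). By continuity, (22) holds up to $a=a_*$.

Every particle thus crosses the cone $t+r=a_*$ at $r=1+O(1/\gamma)$, with $\Psi/p_+=2\gamma+O(1)$. By (21), $\Phi(a_*,0)=-2+O(1/\gamma)$. This proves (a).

*(b)* Cauchy–Schwarz and energy conservation give

$$\Phi(t,r)^2\le\frac1r\int_r^\infty(\partial_r\Phi)^2\,r'^2\,dr'\le\frac{2GE}r .\tag{23}$$

So all zeros of $\Psi$ lie in $r\le2GE$. Among the zeros with the least value of $t-r$, choose the one with the largest $r$. On the outgoing radial ray from this point, $\Psi>0$ and $\Psi\to1$.

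This ray is a null geodesic of $\Psi^2\eta$, with affine tangent $n=\Psi^{-2}d/dt$. It therefore reaches the zero, towards the past, after finite affine length. The conformal transformation law of the Ricci tensor gives, along the ray,

$$\mathrm{Ric}(n,n)=\frac2{\Psi^3}\,\frac{d^2}{dt^2}\frac1\Psi .$$

Since $1/\Psi$ diverges at finite $t$, its second derivative is unbounded there. So is $\mathrm{Ric}(n,n)$. ∎

### 6.2 Discussion

**Remark 3.** Apply the same computation to the cone that meets the shell at a radius $r\in[1,R-1]$. It gives $\Psi=1-2GE/r+O(1/\gamma)$ at the centre. The centre thus reaches the critical value when it sees the shell at its Schwarzschild radius. By (23), the critical value is never attained outside that radius. No horizon hides it, because the light cones remain those of Minkowski space.

## 7 Conclusion

Giulini's consistency result can be extended from conservation laws and test particles to the full dynamics of collisionless matter. Momenta and field strengths cannot diverge in finite time along a regular solution. Neither the critical value nor motion at the velocity of light destroys smoothness. A solution ends only if the mass and the momentum of some particle vanish together. In axial symmetry, non-zero angular momenta exclude this for data of any size.

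At the end of [1] it is suggested that the Minkowski metric may be dispensable, since atomic rods and clocks measure $\Psi^2\eta$. Theorem 3 shows that the two descriptions differ as initial-value problems. The geometric one can run into a naked singularity while the special-relativistic one continues smoothly and uniquely for all time. For these solutions the extension proposed in [4] holds with the full back-reaction of the matter.

Three questions are not settled here: whether some weaker kind of solution continues uniquely beyond $H=0$, whether a cloud released from rest in a weak field reaches the critical value, and what happens for fluids. The observational refutation of the theory is unaffected.
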